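# ENDOGENOUS POST-STRATIFICATION IN SURVEYS: AN ELEMENTARY PROOF OF ASYMPTOTIC NORMALITY

Claude

*Autonomous unpublished manuscript*

Survey estimators are often post-stratified on categories predicted by a model fitted to the same sample. Breidt and Opsomer showed that the resulting estimator is asymptotically normal, with the variance it would have if the model were known. A short proof of this theorem is given. An exact identity reduces the problem to the effect of the fitted parameter on the stratum counts. That effect is bounded by averaging over a small ball of parameter values, which requires only the variances of two sums of independent variables. The one limit theorem invoked is Lyapunov's. The proof covers all limiting sampling fractions, including one, where the number of unsampled units must diverge. Design consistency and the validity of the usual variance estimator are also proved.

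**1. Introduction.** In a forest inventory, the field plots that supply the survey estimates may also be used to train the classifier behind a landcover map. If the map classes then serve as post-strata, the stratum of every population unit depends on the sample. Breidt and Opsomer [3] called the resulting estimator the *endogenous post-stratification estimator* (EPSE). They studied strata obtained by cutting the predictions of a generalized linear model at fixed thresholds. Their main theorem, Result 2 of [3], is a central limit theorem in which fitting the model has no first-order effect.

The obstacle to a proof is that the EPSE is a discontinuous function of the fitted parameter. In [3], this is overcome by verifying the conditions of a theorem of Randles [6] on $U$-statistics with estimated parameters. That theorem is applied separately to the sample and population moments of each stratum, after which a ratio is linearized and the variance is assembled from covariances. Dahlke, Breidt, Opsomer and Van Keilegom [4] treated nonparametric classifiers by empirical process methods. Such methods also apply to the parametric case, since half-spaces form a Donsker class (see van der Vaart [10], Chapter 19), but the difficulty then resides in the Donsker theorem. Recent design-based theory for sample-fitted working models also proceeds from a complexity condition on the model class (Sinai, Lei, Luo and Zheng [9]).

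The proof given here has two steps. First, the standardized error of the EPSE is exactly a weighted sum of residuals, because post-stratification is a form of regression estimation (Särndal, Swensson and Wretman [8], Section 7.6). The weights sum to zero, so the expected shift in the strata cancels. Only the stratum counts, which do not involve the study variable, need a delicate bound.

Second, the counts at the fitted parameter are compared with the counts at each nearby parameter value, and the comparison is averaged over a small ball. Enlarging this random ball to a fixed one removes the fitted parameter from the bound. What remains is an expectation of sums of independent variables. No covering, chaining or exponential inequality is needed.

The closest antecedents of the second step are the grid arguments of Bahadur [1] and Bickel [2], and the treatment of chi-square statistics with random cells by Ruymgaart [7]. From these we take the idea of enclosing nearby indicators in a thin strip, within a neighborhood of radius about $n^{-1/2}$. Averaging over perturbations of a fitted classifier, in place of a union bound, is familiar from PAC-Bayesian analysis (e.g., Langford and Shawe-Taylor [5]). No result from these papers is used.

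Section 2 sets up the estimator. Section 3 states the three results of [3], with their original numbering, and discusses the assumptions. The Appendix contains complete proofs; those of Results 2 and 3 do not depend on that of Result 1.

## 2. Notation and definitions.

2.1. *Post-stratification.* Each unit of the population $U_N=\{1,\ldots,N\}$ has a known covariate vector $\mathbf x_i\in\mathbb R^p$. A study variable $y_i$ is recorded on a sample $s$, and the target is $\bar y_N=N^{-1}\sum_{i\in U_N}y_i$. The first- and second-order inclusion probabilities are $\pi_i$ and $\pi_{ij}$.

Fix a strictly monotone function $m$ and thresholds $-\infty\le\tau_0<\cdots<\tau_H\le\infty$. A parameter value $\boldsymbol\gamma$ assigns unit $i$ to stratum $h$ when $\tau_{h-1}<m(\boldsymbol\gamma'\mathbf x_i)\le\tau_h$. As in [3], the strata are taken to exhaust the population at both the true and the fitted parameter.

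By monotonicity, this rule cuts the real line into intervals $J_1,\ldots,J_H$, the two outer ones being extended to half-lines. Denote the cut points by $t_1,\ldots,t_{H-1}$, with $t_k=m^{-1}(\tau_k)$ whenever $\tau_k$ is a value of $m$. The stratum indicators are
$$I_{hi}(\boldsymbol\gamma)=I_{\{\boldsymbol\gamma'\mathbf x_i\in J_h\}},$$
and $m$ plays no further role. For $\ell=0,1,2$, the population and design-weighted stratum moments are
$$A_{Nh\ell}(\boldsymbol\gamma)=\frac1N\sum_{i\in U_N}y_i^\ell I_{hi}(\boldsymbol\gamma),\qquad A^*_{Nh\ell}(\boldsymbol\gamma)=\frac1N\sum_{i\in s}\frac{y_i^\ell I_{hi}(\boldsymbol\gamma)}{\pi_i}.$$
For an equal-probability sample of size $n$, the latter becomes
$$A_{nh\ell}(\boldsymbol\gamma)=\frac1n\sum_{i\in s}y_i^\ell I_{hi}(\boldsymbol\gamma).$$

2.2. *Endogenous post-stratification.* Let $\hat{\boldsymbol\lambda}$ estimate a parameter $\boldsymbol\lambda\ne\mathbf 0$. In applications it comes from fitting $\mathrm E(z_i|\mathbf x_i)=m(\boldsymbol\lambda'\mathbf x_i)$ to a survey variable $z_i$, but here it may depend on the data in any way. The EPSE for general and for equal-probability designs is, respectively,
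$$\hat\mu_y^*(\hat{\boldsymbol\lambda})=\sum_{h=1}^HA_{Nh0}(\hat{\boldsymbol\lambda})\frac{A^*_{Nh1}(\hat{\boldsymbol\lambda})}{A^*_{Nh0}(\hat{\boldsymbol\lambda})},\qquad \hat\mu_y(\hat{\boldsymbol\lambda})=\sum_{h=1}^HA_{Nh0}(\hat{\boldsymbol\lambda})\frac{A_{nh1}(\hat{\boldsymbol\lambda})}{A_{nh0}(\hat{\boldsymbol\lambda})}.$$
Any estimator in this paper may be defined arbitrarily when one of its denominators vanishes. The proofs show that this event has probability tending to zero.

## 3. Main results.

3.1. *Design assumptions and design consistency.* In this subsection the $y_i$ are fixed and $N\to\infty$. The covariates may be random, in which case the design is understood conditionally on them. We need the following parts of the design assumptions of [3].

- D1. $\|\mathbf x_i\|\le M$ for all $i$. The empirical distribution function of $\{\boldsymbol\lambda'\mathbf x_i\}_{i\in U_N}$ converges uniformly, almost surely, to a distribution function $G$.
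- D2. $G$ is continuous at each cut point and gives positive mass to each $J_h$.
- D3. $\hat{\boldsymbol\lambda}\to\boldsymbol\lambda$ in probability.
- D4. $\min_i\pi_i\ge\pi_N^*>0$ and $N\pi_N^*\to\infty$. With $\Delta_{ij}=\pi_{ij}-\pi_i\pi_j$, some $\kappa\ge0$ satisfies $N^{1/2+\kappa}(\pi_N^*)^2\to\infty$ and $\max_i\sum_{j\ne i}\Delta_{ij}^2=O(N^{-2\kappa})$.
- D5. $N^{-1}\sum_{i\in U_N}y_i^2$ is bounded.

RESULT 1. *Under* D1–D5, $\hat\mu_y^*(\hat{\boldsymbol\lambda})-\bar y_N\to0$ *in probability.*

REMARK. The printed form of D3 in [3] asks only for boundedness in probability, but it is described and used there as consistency. Boundedness would not suffice. Take $x_i=i/N$, $\lambda=1$ and one cut point at $1/2$, and put $\hat\lambda=N/\{2(N-k)\}$ with $k=\lceil N^{2/3}\rceil$. Give the last unit the value $N^{1/2}$ and include it with certainty. Give all other units the value zero and include them independently with probability $N^{-3/4}$. With probability tending to one, the last unit is the only sampled member of the upper stratum. The EPSE is then $kN^{-1/2}\to\infty$, while $\bar y_N\to0$.

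3.2. *Superpopulation model assumptions.* Now the pairs $(\mathbf x_i,y_i)$ are random, and $n,N\to\infty$ with the strata fixed.

- M1. The $\mathbf x_i$ are independent and identically distributed with a bounded density $f$, and $\|\mathbf x_i\|\le M$.
- M2. The strata are defined as in Section 2.1, and $\boldsymbol\lambda\ne\mathbf 0$.
- M3. $\hat{\boldsymbol\lambda}-\boldsymbol\lambda=O_p(n^{-1/2})$.
- M4. The pairs $(\mathbf x_i,y_i)$ are independent and $\mathrm E(y_i^4)\le K_1<\infty$. The moments $\alpha_{h\ell}=\mathrm E\{y_i^\ell I_{hi}(\boldsymbol\lambda)\}$, $\ell=0,1,2$, do not depend on $i$, and every $\alpha_{h0}$ is positive.
- M5. The sample has fixed size $n<N$ and is either nonrandom or drawn independently of the pairs. Moreover, $N-n\to\infty$.

Apart from $N-n\to\infty$, all of these hold in the setting of [3]. We do not need continuity of $f$, continuity of the stratum moments in the parameter, a model for $z_i$ or convergence of $n/N$. The condition $N-n\to\infty$ is automatic when $n/N\to\pi<1$. When $\pi=1$ it is necessary, as Remark 1 below shows.

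3.3. *Central limit theorem.* Write $\sigma_n^2=n^{-1}(1-n/N)$.

RESULT 2. *Under* M1–M5,
$$\sigma_n^{-1}\{\hat\mu_y(\hat{\boldsymbol\lambda})-\bar y_N\}\xrightarrow{\mathcal L}\mathcal N(0,V_{y\boldsymbol\lambda}),$$
*where*
$$V_{y\boldsymbol\lambda}=\sum_{h=1}^H\Pr\{\boldsymbol\lambda'\mathbf x_i\in J_h\}\operatorname{Var}(y_i\mid\boldsymbol\lambda'\mathbf x_i\in J_h)=\sum_{h=1}^H\Bigl(\alpha_{h2}-\frac{\alpha_{h1}^2}{\alpha_{h0}}\Bigr).$$

REMARKS.

1. The statement in [3] allows $n/N\to1$ without restriction, and so needs a small correction. Suppose $N-n=k$ along a subsequence. Let $H=1$, and let the $y_i$ be independent fair signs. The standardized error is then $(kn/N)^{1/2}$ times the difference between the sampled and unsampled means, and its limit law is discrete. Thus M5 covers every sequence of sizes for which the theorem can hold in general.

2. The remainder obtained in [3] is $o_p(n^{-1/2})$, which does not give the conclusion when $n/N\to1$. The proof below treats the sample and the population together and yields $o_p(\sigma_n)$ directly.

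3.4. *Variance estimation.* With all moments evaluated at $\hat{\boldsymbol\lambda}$, the customary post-stratified variance estimator is
$$\hat V=\sigma_n^2\sum_{h=1}^H\frac{A_{Nh0}^2}{A_{nh0}}\cdot\frac{A_{nh2}-A_{nh1}^2/A_{nh0}}{A_{nh0}-n^{-1}}.\tag{1}$$

RESULT 3. *Under* M1–M5, $\hat V/\sigma_n^2\to V_{y\boldsymbol\lambda}$ *in probability. If* $V_{y\boldsymbol\lambda}>0$, *then*
$$\hat V^{-1/2}\{\hat\mu_y(\hat{\boldsymbol\lambda})-\bar y_N\}\xrightarrow{\mathcal L}\mathcal N(0,1).$$

Positivity of $V_{y\boldsymbol\lambda}$ is needed for the ratio to make sense, and is implicit in [3].

## APPENDIX

Sums over $i$ run over $U_N$ unless otherwise indicated. Let $B_i(\boldsymbol\gamma,r)$ be the indicator that $\boldsymbol\gamma'\mathbf x_i$ lies within distance $Mr$ of some cut point. Moving the parameter by at most $r$ moves this index by at most $Mr$, and a unit changes stratum only if its index meets a cut point. Hence
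$$|I_{hi}(\boldsymbol\theta)-I_{hi}(\boldsymbol\gamma)|\le B_i(\boldsymbol\gamma,r)\qquad\text{whenever }\|\boldsymbol\theta-\boldsymbol\gamma\|\le r.\tag{2}$$

PROOF OF RESULT 1, DESIGN CONSISTENCY. This is a condensed form of the argument in [3]. For any numbers $a_i$, the Cauchy–Schwarz inequality bounds the design variance of $N^{-1}\sum_{i\in s}a_i/\pi_i$ by
$$\Biggl\{\frac1{N\pi_N^*}+\frac{(\sum_{i\ne j}\Delta_{ij}^2)^{1/2}}{N(\pi_N^*)^2}\Biggr\}\frac1N\sum_ia_i^2.$$
The factor in braces tends to zero by D4. Unbiasedness and D5 therefore give $A^*_{Nh\ell}(\boldsymbol\lambda)-A_{Nh\ell}(\boldsymbol\lambda)=o_p(1)$ for $\ell=0,1$.

By D3, there are constants $\delta_N\downarrow0$ such that $\|\hat{\boldsymbol\lambda}-\boldsymbol\lambda\|\le\delta_N$ with probability tending to one. By D1 and D2, the proportion $q_N=N^{-1}\sum_iB_i(\boldsymbol\lambda,\delta_N)$ tends to zero almost surely, and hence in mean. When $\|\hat{\boldsymbol\lambda}-\boldsymbol\lambda\|\le\delta_N$, (2) gives $|A_{Nh0}(\hat{\boldsymbol\lambda})-A_{Nh0}(\boldsymbol\lambda)|\le q_N$ and
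$$|A^*_{Nh\ell}(\hat{\boldsymbol\lambda})-A^*_{Nh\ell}(\boldsymbol\lambda)|\le\frac1N\sum_{i\in s}\frac{|y_i|^\ell B_i(\boldsymbol\lambda,\delta_N)}{\pi_i}.$$
For $\ell=0,1$, the right side has mean at most $(N^{-1}\sum_iy_i^{2\ell})^{1/2}(\mathrm Eq_N)^{1/2}\to0$.

Thus $A_{Nh0}(\hat{\boldsymbol\lambda})$ and $A^*_{Nh0}(\hat{\boldsymbol\lambda})$ both converge in probability to the positive mass that $G$ gives to $J_h$. Also $A^*_{Nh1}(\hat{\boldsymbol\lambda})=A_{Nh1}(\boldsymbol\lambda)+o_p(1)$, where $A_{Nh1}(\boldsymbol\lambda)$ is bounded by D5. It follows that $\hat\mu_y^*(\hat{\boldsymbol\lambda})=\sum_hA_{Nh1}(\boldsymbol\lambda)+o_p(1)=\bar y_N+o_p(1)$. $\square$

For the rest of the Appendix, assume M1–M5. We treat $s$ as nonrandom. For a random sample, condition on $s$: the moment bounds below, including the one in Lyapunov's condition, do not depend on which sample is drawn.

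Define the weights
$$c_i=\frac1{\sigma_n}\Bigl(\frac{I_{\{i\in s\}}}n-\frac1N\Bigr).$$
They equal $\sigma_n$ on $s$ and $-1/(N\sigma_n)$ off $s$, so
$$\sum_ic_i=0,\qquad\sum_ic_i^2=1,\qquad\sum_i|c_i|=2n\sigma_n\le2\sqrt n.\tag{3}$$

If $\|\boldsymbol\gamma\|\ge\|\boldsymbol\lambda\|/2$, then $B_i(\boldsymbol\gamma,r)=1$ places $\mathbf x_i$ in one of $H-1$ slabs of thickness at most $4Mr/\|\boldsymbol\lambda\|$. Cross-sections of the ball $\|\mathbf x\|\le M$ have volume at most $(2M)^{p-1}$. Therefore
$$\mathrm EB_i(\boldsymbol\gamma,r)\le Cr,\qquad C=\frac{2H(2M)^p\sup f}{\|\boldsymbol\lambda\|}.\tag{4}$$

From now on, set
$$r=\frac1{\sqrt n\log n},\qquad R=\frac{\log n}{\sqrt n},$$
with $n$ so large that $r<R\le\|\boldsymbol\lambda\|/2$. By M3, the event $\mathcal E=\{\|\hat{\boldsymbol\lambda}-\boldsymbol\lambda\|\le R-r\}$ has probability tending to one.

LEMMA A.1. *For each* $h$, $\sum_ic_i\{I_{hi}(\hat{\boldsymbol\lambda})-I_{hi}(\boldsymbol\lambda)\}=o_p(1)$.

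PROOF. Let $D$ be the closed ball of radius $R$ about $\boldsymbol\lambda$, and put
$$X(\boldsymbol\gamma)=\sum_ic_i\{I_{hi}(\boldsymbol\gamma)-I_{hi}(\boldsymbol\lambda)\},\qquad Y(\boldsymbol\gamma)=\sum_i|c_i|\{B_i(\boldsymbol\gamma,r)-\mathrm EB_i(\boldsymbol\gamma,r)\}.$$
For fixed $\boldsymbol\gamma\in D$, both are sums of independent terms. Both have mean zero, the first because $\sum_ic_i=0$ and the $\mathbf x_i$ are identically distributed. By (2)–(4), both have variance at most $CR$. Hence
$$\mathrm E\{|X(\boldsymbol\gamma)|+|Y(\boldsymbol\gamma)|\}\le2\sqrt{CR}.\tag{5}$$

On $\mathcal E$, the ball of radius $r$ about $\hat{\boldsymbol\lambda}$ lies in $D$. For every $\boldsymbol\gamma$ in this small ball, (2)–(4) give
$$|X(\hat{\boldsymbol\lambda})|\le|X(\boldsymbol\gamma)|+\sum_i|c_i|B_i(\boldsymbol\gamma,r)\le|X(\boldsymbol\gamma)|+|Y(\boldsymbol\gamma)|+2C\sqrt n\,r.$$
Average this inequality over the small ball, and then enlarge the region of integration to $D$. On $\mathcal E$, this yields
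$$|X(\hat{\boldsymbol\lambda})|\le2C\sqrt n\,r+\frac{(R/r)^p}{\operatorname{vol}(D)}\int_D\{|X(\boldsymbol\gamma)|+|Y(\boldsymbol\gamma)|\}\,d\boldsymbol\gamma.$$
The right side no longer involves $\hat{\boldsymbol\lambda}$. By Fubini's theorem and (5), its mean is at most
$$\frac{2C}{\log n}+\frac{2\sqrt C\,(\log n)^{2p+1/2}}{n^{1/4}}\to0.$$
Markov's inequality finishes the proof. $\square$

LEMMA A.2. *For each* $h$ *and* $\ell=0,1,2$, *both* $A_{nh\ell}(\hat{\boldsymbol\lambda})$ *and* $A_{Nh\ell}(\hat{\boldsymbol\lambda})$ *converge in probability to* $\alpha_{h\ell}$.

PROOF. The average $A_{nh\ell}(\boldsymbol\lambda)$ has mean $\alpha_{h\ell}$ and variance at most $(1+K_1)/n$. On $\mathcal E$, by (2), it differs from $A_{nh\ell}(\hat{\boldsymbol\lambda})$ by at most $n^{-1}\sum_{i\in s}|y_i|^\ell B_i(\boldsymbol\lambda,R)$. By Cauchy–Schwarz and (4), this bound has mean at most $\{(1+K_1)CR\}^{1/2}\to0$. The same argument applies with $U_N$ in place of $s$. $\square$

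PROOF OF RESULT 2, CENTRAL LIMIT THEOREM. Let $b_h=\alpha_{h1}/\alpha_{h0}$ and $\hat b_h=A_{nh1}(\hat{\boldsymbol\lambda})/A_{nh0}(\hat{\boldsymbol\lambda})$. By Lemma A.2, every $\hat b_h$ is well defined with probability tending to one, and $\hat b_h=b_h+o_p(1)$. Define the residuals
$$e_i=y_i-\sum_hb_hI_{hi}(\boldsymbol\lambda),\qquad\hat e_i=y_i-\sum_h\hat b_hI_{hi}(\hat{\boldsymbol\lambda}).$$
The $\hat e_i$ have sample mean zero and population mean $\bar y_N-\hat\mu_y(\hat{\boldsymbol\lambda})$. Consequently,
$$\begin{aligned}\frac{\hat\mu_y(\hat{\boldsymbol\lambda})-\bar y_N}{\sigma_n}=\sum_ic_i\hat e_i={}&\sum_ic_ie_i-\sum_h(\hat b_h-b_h)\sum_ic_iI_{hi}(\boldsymbol\lambda)\\&-\sum_h\hat b_h\sum_ic_i\{I_{hi}(\hat{\boldsymbol\lambda})-I_{hi}(\boldsymbol\lambda)\}.\end{aligned}$$
By (3), $\sum_ic_iI_{hi}(\boldsymbol\lambda)$ has mean zero and variance at most one, so the second term is $o_p(1)$. The third term is $o_p(1)$ by Lemma A.1.

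In the first term, the $e_i$ are independent, with mean zero, variance $V_{y\boldsymbol\lambda}$ and bounded fourth moments. The $c_i^2$ sum to one and are constant on $s$ and on its complement, so
$$\sum_ic_i^4\le\max_ic_i^2\le\frac1{\min(n,N-n)}\to0.$$
Lyapunov's central limit theorem gives $\sum_ic_ie_i\xrightarrow{\mathcal L}\mathcal N(0,V_{y\boldsymbol\lambda})$. (If $V_{y\boldsymbol\lambda}=0$, the sum is zero almost surely.) $\square$

PROOF OF RESULT 3, VARIANCE ESTIMATION. By Lemma A.2, the $h$th summand in (1) converges in probability to $\alpha_{h2}-\alpha_{h1}^2/\alpha_{h0}$. These limits add up to $V_{y\boldsymbol\lambda}$. The second assertion follows from Result 2 and Slutsky's theorem. $\square$
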